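# A short proof that random regular graphs can be generated uniformly in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Wormald proved that a uniformly random $d$-regular graph on $n$ vertices can be generated in expected time $O(nd^3)$ when $d=o(\sqrt n)$. We give a short, self-contained proof using a different algorithm. It draws a random pairing with twice the required number of points and moves the points into the vertices one at a time. Whenever a vertex acquires a loop or a double edge, it deletes all edges at that vertex. The algorithm performs no switchings and computes no probabilities. It is exactly uniform and runs in optimal expected time $O(nd)$ for all $d\le \sqrt n/9$. The same proof gives linear expected time for every degree sequence with $m$ edges and maximum degree at most $(m/40)^{1/3}$.

## 1. Introduction

Graphs are simple and have vertex set $\{1,\dots,n\}$. For $d$-regular graphs we assume that $1\le d<n$ and that $nd$ is even. Running times refer to the usual unit-cost RAM, in which drawing a uniform integer from a range of polynomial size is one operation.

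We reprove the following theorem.

**Theorem (Gao and Wormald [8, Theorems 1 and 2]).** *There is an algorithm that generates $d$-regular graphs on $n$ vertices exactly uniformly at random, with expected running time $O(nd^3)$ when $d=o(\sqrt n)$.*

### Previous results

Write $m$ for the number of edges and $\Delta$ for the maximum degree.

- Sampling the pairing model [4, 5] until the result is simple is exactly uniform, but is efficient only for very small degrees.
- McKay and Wormald [11] removed loops and double edges by switchings, with rejection steps to preserve uniformity. They obtained expected time $O(nd^3)$ for $d=O(n^{1/3})$.
- Gao and Wormald [8] reached $d=o(\sqrt n)$. Their algorithm has separate phases for loops, triple edges and double edges. The last phase uses several types and classes of switchings, three kinds of rejection, and probabilities found by solving a system of equations.
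- Arman, Gao and Wormald [2] added a further technique, incremental relaxation, to these algorithms. They obtained expected time $O(nd+d^4)$ for $d=o(\sqrt n)$, and $O(m)$ for general degree sequences with $\Delta^4=O(m)$. To our knowledge these are the best previous bounds in these ranges.
- A recent preprint of OpenAI [12] gives an exact sampler for every graphical degree sequence. Its polynomial running time is derived from a $2n^8$ mixing bound for the switch chain, and it does not yield the bound $O(nd^3)$.

Other fast algorithms, such as those in [3, 13, 14] and [8, Theorem 3], are only approximately uniform.

### What is new

**Theorem 1.** *Let $\mathbf d=(d_1,\dots,d_n)$ be a graphical sequence of positive integers with sum $2m$ and maximum $\Delta$.*

1. *The algorithm of Section 2 terminates with probability one, and its output is exactly uniform among the graphs with degree sequence $\mathbf d$.*
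2. *If $40\Delta^3\le m$, its expected running time is $O(m)$, with an absolute implied constant.*

For regular graphs the condition reads $80d^2\le n$, so the expected time is $O(nd)$ whenever $d\le\sqrt n/9$. If $d=o(\sqrt n)$, this covers all sufficiently large $n$. Theorem 1 therefore implies the Gao–Wormald theorem, with our algorithm in place of theirs. It also improves the bound $O(nd+d^4)$ of [2] to the size of the output, and extends the linear-time range for general sequences from $\Delta$ of order $m^{1/4}$ to order $m^{1/3}$.

The proof consists of one induction, one double count and one union bound. It uses no result from the papers above.

Three ideas are borrowed. Preserving an exact distribution by deleting whatever a failed test has revealed is the principle of Fill and Huber's randomness recycler [7]. Treating half-edges as vertices of degree one is a standard device; see Janson [9]. The double count is an elementary instance of McKay's switching method [10], used here only in the analysis.

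The new idea is to begin with spare points and to get rid of them only at the end. The algorithm then needs just two operations: merging a vertex of degree one into another vertex, and deleting all edges at a vertex. Both preserve uniformity without any correction.

## 2. The algorithm

A *pairing* is a partition of a set of points into pairs. The two points of a pair are *partners*.

We use the points $1,\dots,4m$ and $n$ *cells*, initially empty. Cell $v$ is *full* if it contains $d_v$ points. *Deleting* a pair removes both its points permanently, vacating any places they occupy in cells. A surviving point that is not in a cell is *loose*.

At any moment, a pairing of the surviving points defines a multigraph. Its *vertices* are the cells together with one singleton for each loose point, and its edges are the pairs. The pairing is *simple* if this multigraph has no loops or multiple edges.

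> **One trial.** Choose a uniformly random pairing of the $4m$ points. While there is a loose point, let $x$ be the least one and perform one of the following steps.
>
> - **Placement.** If some cell is not full, choose such a cell $v$ and put $x$ in it. If this creates a loop or a double edge, call the step a *collision* and delete every pair that meets $v$, including the pair containing $x$.
> - **Discard.** If all cells are full, delete the pair containing $x$.
>
> When no loose point remains, the trial *succeeds* if all cells are full, and *fails* otherwise.
>
> **Algorithm.** Run independent trials until one succeeds, and output its graph.

The surviving pairing is simple after every step. Each step reduces the number of loose points, so a trial has at most $4m$ steps. A discard may vacate a place, since the partner of $x$ may lie in a cell.

The *history* is the step-by-step record of the placements made and the pairs deleted so far. It determines which points survive and where they are. It does not record how they are paired. The cell $v$ may be chosen by any deterministic rule that depends only on the history; we fix a convenient rule in Section 5.

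Informally, a placement collides with probability at most about $\Delta^2/m$, and a collision vacates at most $2\Delta$ places. So when $\Delta^3/m$ is small, the spare points refill vacancies faster than collisions create them. The trial is unlikely to end in the middle of such a repair.

## 3. Uniformity

**Lemma 2.** *Given the history after any number of steps, the surviving pairing is uniformly distributed over all simple pairings of the surviving points.*

**Proof.** Initially all points are loose, so every pairing is simple and the claim holds.

Fix a history for which the claim holds. Let $\Omega$ be the corresponding set of simple pairings, and let $Q$ be the surviving pairing, which is uniform on $\Omega$. The history determines the next point $x$, the type of the next step and, for a placement, the cell $v$. Condition on one possible outcome of this step, and let $\Omega'$ be the set of simple pairings afterwards.

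*Case 1: nothing is deleted.* This outcome occurs exactly when $Q$ is still simple after $x$ is put in $v$, that is, when $Q\in\Omega'$. Any pairing that is simple after two vertices are merged was simple before, so $\Omega'\subseteq\Omega$. Hence $Q$ is conditionally uniform on $\Omega'$.

*Case 2: a given nonempty set $F$ of pairs is deleted.* Consider the vertices as they were before the step. Call the vertex $\{x\}$ *exposed*, and in a placement call $v$ exposed too. The deleted pairs are exactly those that meet an exposed vertex, and these pairs alone determine whether there is a collision. So the outcome occurs exactly when $F\subseteq Q$.

Let $Q'$ be any pairing of the points that survive the step. Every pair of $F$ meets an exposed vertex, and no pair of $Q'$ does. Thus no pair of $F$ is parallel to a pair of $Q'$. Also $F$ has no loops or parallel pairs of its own, since it is contained in a member of $\Omega$. Therefore
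$$F\cup Q'\in\Omega\iff Q'\in\Omega'.$$
Hence $Q\setminus F$ is conditionally uniform on $\Omega'$. ∎

**Proof of Theorem 1(1).** Condition on the complete history of a successful trial. No point is loose, and each cell $v$ contains $d_v$ points. By Lemma 2 the pairing is uniform among the simple pairings of these points. Each graph with degree sequence $\mathbf d$ comes from exactly $\prod_v d_v!$ of them, one for each way of assigning the points of every cell to its incident edges. So the output is uniform.

It remains to see that a trial succeeds with positive probability. In the absence of deletions, the points $1,\dots,2m$ go to predetermined cells and fill them. Since $\mathbf d$ is graphical, some pairing of these $2m$ points is simple when they are so placed. Any initial pairing that contains it leads to $2m$ placements without collision, followed by $m$ discards of pairs of loose points, and hence to success. ∎

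## 4. A trial usually succeeds

From now on assume $40\Delta^3\le m$, and put $p=\Delta^2/m$.

**Lemma 3.** *Given any history after which at least $m$ pairs survive, the next step is a collision with probability at most $p$.*

**Proof.** We may assume that the next step puts $x$ in a cell $v$. Let $\Omega$ be the set of simple pairings before the step, and let $B\subseteq\Omega$ consist of those that cause a collision. By Lemma 2 it suffices to show that $|B|\le p|\Omega|$.

Let $Q\in B$. The partner $y$ of $x$ then lies in a vertex $w$ that is equal or adjacent to $v$. Choose a point $a$ whose vertex is neither equal nor adjacent to $w$. There are at least $2m-\Delta(\Delta+1)\ge m$ choices. Let $b$ be the partner of $a$. Since $a\notin\{x,y\}$, the pairs $xy$ and $ab$ are different, and we may define
$$Q^*=(Q\setminus\{xy,\ ab\})\cup\{xb,\ ya\}.$$
The pair $xb$ is neither a loop nor parallel to another pair, because $x$ is alone in its vertex. The pair $ya$ joins two distinct vertices that were not adjacent. So $Q^*\in\Omega$.

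Conversely, $Q^*$ and $y$ determine $Q$ and $a$, since $a$ and $b$ are the partners of $y$ and $x$ in $Q^*$. Neither $x$ nor $a$ lies in $v\cup w$, so no pair joining $v$ to $w$ was removed. Thus in $Q^*$ the point $y$ still lies in $v$ or in a neighbour of $v$. As $v$ is not full, it has at most $\Delta-1$ neighbours. Given $Q^*$, this leaves at most $\Delta^2$ possibilities for $y$.

Counting the choices of $(Q,a)$ gives $m|B|\le\Delta^2|\Omega|$. ∎

**Lemma 4.** *A trial fails with probability at most $15\Delta^3/m\le 3/8$.*

**Proof.** Define the *level* of a step to be the number of loose points just before it. Levels are positive and strictly decrease during a trial. Let $C$ be the set of levels of those collisions that begin with at least $m$ surviving pairs. For every fixed set $S$ of $k$ positive integers,
$$\Pr(S\subseteq C)\le p^k. \tag{1}$$
Indeed, for $s$ to belong to $C$, the trial must reach a step of level $s$ with at least $m$ pairs, and that step must be a collision. There is at most one step of level $s$, and the history before it determines which larger levels belong to $C$. Applying Lemma 3 to the elements of $S$ in decreasing order gives (1).

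Suppose that the trial fails. At the end all surviving points lie in cells and some cell is not full, so fewer than $m$ pairs survive. Stop the trial just after the first step that leaves fewer than $m$ pairs. Consider the final stretch of this stopped trial that begins with its last discard. If it has no discard, take the whole stopped trial.

Let $\ell$ be the level of the first step of the stretch, and let $k$ be the number of collisions in the stretch. Each collision deletes at most $\Delta$ pairs.

- If the stretch begins with a discard, all cells were full just before it, so there were $m+\ell/2$ pairs. The stretch deletes at most $1+k\Delta$ pairs and leaves at most $m-1$. Hence $\ell\le 2k\Delta$.
- If there is no discard, then $\ell=4m$ and the stretch begins with $2m$ pairs. Hence $k\Delta>m$, and $\ell\le 4k\Delta$.

In both cases $1\le\ell\le4k\Delta$. So $k\ge1$, and the collisions of the stretch give $k$ distinct elements of $C\cap\{1,\dots,4k\Delta\}$. By (1) and the inequality $\binom Nk\le(eN/k)^k$,
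$$\Pr(\text{failure})\le\sum_{k\ge1}\binom{4k\Delta}{k}p^k\le\sum_{k\ge1}\left(\frac{4e\Delta^3}{m}\right)^k\le\frac{4e}{1-e/10}\cdot\frac{\Delta^3}{m}\le\frac{15\Delta^3}{m}.\qquad∎$$

## 5. Running time

**Proof of Theorem 1(2).** By Lemma 4 the expected number of trials is at most $8/5$. We implement each trial in time $O(m)$. Note that $n\le2m$.

Generate the pairing by shuffling the $4m$ points and pairing consecutive entries. For each point store its partner and its status: loose, deleted, or in a specified cell. Keep the points of each cell in a doubly linked list. Points never become loose again, so a pointer that moves only forwards finds the least loose point.

Keep a stack with one copy of $v$ for each vacant place in cell $v$, initially in increasing order. A placement pops its cell from the stack. Deleting a point that lies in a cell pushes that cell. In a collision at $v$, go through the points of $v$ in their order of arrival, deleting each and then its partner. The stack is then determined by the history, as required.

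Each point is placed at most once and deleted at most once, so all these operations take total time $O(m)$.

It remains to detect collisions. Before putting $x$ in $v$, look at its partner $y$. If $y$ is loose, there is no collision. If $y$ lies in a cell $w$, there is a collision exactly when $w=v$ or $w$ is adjacent to $v$. Scanning the points of $v$ decides this in time $O(\Delta)$. For regular graphs this already gives expected time $O(nd^2)$, which proves the Gao–Wormald theorem.

To test adjacency in constant time, use an $n\times n$ array $T$. Whenever a placement without collision joins two cells by a pair $xy$, with $x\in v$ and $y\in w$, set $T[v,w]=x$ and $T[w,v]=y$. These entries are not overwritten while that pair survives. Therefore two cells $v,w$ are adjacent if and only if $T[v,w]$ is a surviving point of $v$ whose partner lies in $w$.

This test is valid whatever $T$ contained initially, so the array never needs to be initialised or cleared (a standard trick; see [1, Exercise 2.12]). Each trial therefore takes time $O(m)$. ∎

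**Remark.** The array $T$ takes $O(n^2)$ space, as does the general sampler of [2]. Only $O(m)$ of its entries are accessed in a trial. Replacing it by a hash table with universal hashing [6] gives space $O(m)$ and the same expected time, without changing the output.
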